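\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Negative powers of $L^p$-contractions]{Esterle's conjecture for contractions on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Esterle's conjecture, proved by Ransford and by Verreault, says that a Hilbert-space contraction with spectrum in a closed null set $E\subset\TT$ is unitary if its negative powers grow slowly enough, in a sense depending on $E$. We extend this theorem to all $L^p$-spaces, $1\le p\le\infty$. For $p\ne2$ we show that $E$ may be any proper closed subset of $\TT$, and that growth of order $n^\gamma$ is allowed for every $\gamma<\frac1{36}|\frac1p-\frac12|$. This exponent is optimal up to an absolute factor. For sets of dimension $d<1$, we allow growth $\exp(o(n^{(1-d)/(2-d)}))$.

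The proofs rest on square-function estimates for the orbits of a contraction whose spectrum omits a point of the circle.
\end{abstract}

\keywords{Contraction, isometry, $L^p$-space, negative powers, square function}

\maketitle

\section{Introduction and statement of main results}\label{S:Intro}

All spaces in this article are complex. A \emph{contraction} is a linear operator $T$ with $\|T\|\le1$, and $\sigma(T)$ is its spectrum. By an \emph{$L^p$-space} we mean $L^p(\Omega,\mu)$ for an arbitrary measure $\mu$, so the $L^2$-spaces are just the Hilbert spaces.

Ransford \cite{Ra26} and Verreault \cite{Ve26} independently proved the following conjecture of Esterle. Given a closed null subset $E$ of the unit circle $\TT$, one can find $u_n\to\infty$ such that every Hilbert-space contraction with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ is unitary. We show that on all the other $L^p$-spaces a much stronger statement holds.

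\begin{theorem}\label{T:main}
Let $1\le p\le\infty$ with $p\ne2$, and let $T$ be a contraction on an $L^p$-space whose spectrum is a proper subset of $\TT$. If
\[
\|T^{-n}\|=O(n^\gamma)\quad\text{for some}\quad \gamma<\frac1{36}\Bigl|\frac1p-\frac12\Bigr|,
\]
then $T$ is an isometry.
\end{theorem}

Replacing the sequence of Ransford and Verreault by $\min\{u_n,\log(n+1)\}$, we obtain Esterle's conjecture in the whole range of $p$.

\begin{corollary}\label{C:Esterle}
To every closed null set $E\subset\TT$ corresponds a positive sequence $u_n\to\infty$ such that, for all $p\in[1,\infty]$, every contraction $T$ on an $L^p$-space with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ is an isometry.
\end{corollary}

Thus $p=2$ is the exceptional case. There, the set $E$ has to be null \cite{Ra24} and the sequence has to depend on $E$ \cite{Ke98}, whereas Theorem~\ref{T:main} has neither restriction. The next result shows that both the polynomial scale and the dependence on $p$ are the correct ones.

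\begin{theorem}\label{T:example}
There is an absolute constant $C_0$ such that, for each $p\in[1,\infty]\setminus\{2\}$ and each open arc $I\subset\TT$, some non-isometric contraction $T$ on $\ell^p$ satisfies $\sigma(T)\subset I$ and $\|T^{-n}\|=O(n^{C_0|1/p-1/2|})$.
\end{theorem}

Much faster growth is allowed when the spectrum is thin. We write $|\cdot|$ for arc length, and $K_t$ for the set of points of $\TT$ within distance $t$ of $K$.

\begin{theorem}\label{T:thin}
Let $0\le d<1$, and let $E\subset\TT$ be a closed set that is a countable union of compact sets $K$ with $|K_t|=O(t^{1-d})$ as $t\to0^+$. If $1\le p\le\infty$, and if $T$ is a contraction on an $L^p$-space such that $\sigma(T)\subset E$ and
\[
\log\|T^{-n}\|=o\bigl(n^{(1-d)/(2-d)}\bigr),
\]
then $T$ is an isometry.
\end{theorem}

This covers all closed sets of packing dimension less than $d$, as well as the Cantor sets of constant ratio and dimension $d$. The Hilbert-space example in \cite{ERZ95} shows that $o$ cannot be replaced by $O$. We do not know whether the exponent is optimal for each individual $p\ne2$, nor whether Hausdorff dimension would suffice. We have also not determined the best constant in Theorem~\ref{T:main}.

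On general Banach spaces, results of this type are known for countable sets \cite{Za93} and for special sets such as the middle-thirds Cantor set, but they fail for sets of multiplicity \cite{Es94,Es23}. That obstruction is already present on closed \emph{subspaces} of $\ell^p$ for $2<p<\infty$. Indeed, by \cite{Sa51}, some closed null set $E$ supports non-zero distributions $u$ with $\widehat u\in\ell^p(\ZZ)$. Norm the space of these by $(\sum w_n|\widehat u(n)|^p)^{1/p}$, where $w_n$ decreases strictly from $2$ to $1$. Multiplication by $z$ is then a non-isometric contraction with spectrum in $E$ and bounded negative powers.

The proofs in \cite{Ra26,Ve26} pass through the Sz.-Nagy--Foias model, which is not available on $L^p$. In its place, we study the orbits of $T$ pointwise, by means of the square functions
\[
G_Lx:=\Bigl(\sum_{n=1}^L|T^nx|^2\Bigr)^{1/2}.
\]
For a contraction on $L^r$ with $r\le2$, one trivially has $\|G_Lx\|^r\le L\|x\|^r$, with equality for the shift on $\ell^r(\ZZ)$ and a basis vector $x$. Our main tool says that a gap in the spectrum yields a power saving, and that it forces orbits with different frequencies to be almost disjointly supported. Invertibility is not assumed here.

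\begin{theorem}\label{T:square}
Let $1\le r<2$, and let $T$ be a contraction on $L^r(\Omega,\mu)$ such that $\TT\not\subset\sigma(T)$.
\begin{enumerate}[\normalfont(i)]
\item There is a constant $C$ such that, for all $x\in L^r$ and $L\ge2$,
\[
\|G_Lx\|^r\le CL^{1-r(2-r)/36}\|x\|^r.
\]
\item There is an integer $m\ge1$ such that any $\lambda_1,\lambda_2\in\TT$ with $\lambda_1^m\ne\lambda_2^m$ lie in open arcs $I_1,I_2$ with the following property. If $X_1,X_2$ are closed $T$-invariant subspaces with $\sigma(T|X_i)\subset I_i$, then there is a constant $C$ such that
\[
\int_\Omega\min\{G_Lx_1,G_Lx_2\}^r\,d\mu\le C\log L
\quad(x_i\in X_i,\ \|x_i\|\le1,\ L\ge2).
\]
\end{enumerate}
\end{theorem}

The principle behind the proof is classical: when $r\ne2$, the fixed vectors of a contraction on $L^r$ are stable under certain non-linear operations. It goes back to Ando's description of contractive projections \cite{An66}; see \cite{Gl16} for related applications to the peripheral spectrum. Lemma~\ref{L:energy} below is a quantitative version for finite pieces of orbits. The non-vanishing of the Fourier coefficient \eqref{E:cauchy} plays the same role as in the equimeasurability theorem of Plotkin and Rudin \cite{Ru76}.

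\section{Proof of Theorem~\ref{T:square}}\label{S:square}

The proof requires three lemmas. Throughout this section, $r$ and $T$ are as in the theorem, and $\nu$ is normalized Lebesgue measure on $\TT$. Constants $C,c>0$ do not depend on $L$, on vectors in $L^r$, or on points of $\Omega$. All the functions that occur live on $\sigma$-finite sets, so Fubini's theorem applies.

The first lemma supplies the non-linear operation. For $y=(a,b)\in\CC^2$, let $|y|$ be the Euclidean norm, and set
\[
v(y):=\frac{\min\{|a|,|b|\}^{3/2}}{\max\{|a|,|b|\}^{1/2}},\qquad v(0):=0.
\]

\begin{lemma}\label{L:bary}
Let $l\ge3$ be an integer. There is a function
\begin{equation}\label{E:H}
H(z,y)=\int|\Lambda(z,y)|^r\,d\pi(\Lambda)\quad(z\in\CC,\ y\in\CC^2),
\end{equation}
where $\pi$ is a finite positive measure on a compact set of linear forms, such that $H(\cdot,y)$ has a unique minimizer $Z(y)$ and the following hold.
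\begin{enumerate}[\normalfont(i)]
\item $Z$ is continuous and positively homogeneous of degree one, $Z(1,1)\ne0$, and $Z(\alpha a,\beta b)=\alpha^{1-l}\beta^lZ(a,b)$ for $\alpha,\beta\in\TT$.
\item Writing $\cD(z,y):=H(z,y)-H(Z(y),y)$, we have
\begin{align}
|z-Z(y)|^r&\le t^r|y|^r+Ct^{r-2}\cD(z,y) &&(0<t\le1),\label{E:conv1}\\
|z-Z(y)|^r&\le \eta\, v(y)^r+C_\eta \cD(z,y) &&(\eta>0).\label{E:conv2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=(a,b)\ne0$, put
\[
\chi(y):=\int_\TT|a+b\zeta|^{r-2}(a+b\zeta)\zeta^{-l}\,d\nu(\zeta).
\]
Cauchy's beta integral gives
\begin{equation}\label{E:cauchy}
\chi(1,1)=\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos t)^{r-1}e^{-i(2l-1)t}\,dt
=\frac{\Gamma(r)}{\Gamma(\frac r2+l)\Gamma(\frac r2+1-l)},
\end{equation}
which is non-zero because $r/2\notin\ZZ$. Let $\epsilon:=|\chi(1,1)|/2$, and define
\[
H(z,y):=\int_\TT|a+b\zeta-z\zeta^l|^r\,d\nu(\zeta)+(|z|^2+|y|^2)^{r/2}+\epsilon|z|^r.
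\]
The middle term is a multiple of the average of $|\Lambda(z,y)|^r$ over the unit sphere of linear forms, so $H$ has the form \eqref{E:H}.

All three terms are convex. When $|y|=1$, the Hessian in $z$ of the middle term is bounded below on bounded sets. Also $H\ge|z|^r$. Hence the minimizer is unique, continuous in $y$ and homogeneous, and, with $e:=|z-Z(y)|$,
\[
\cD(z,y)\ge c\min\{e^2|y|^{r-2},\,e^r\}.
\]
This implies \eqref{E:conv1}. The substitution $\zeta\mapsto\alpha\zeta/\beta$ gives the formula for $Z(\alpha a,\beta b)$. The first term of $H$ has differential $z\mapsto-r\Re(\overline z\chi(y))$ at the origin. As $\epsilon<|\chi(1,1)|$, the origin does not minimize $H(\cdot,(1,1))$, so $Z(1,1)\ne0$.

To prove \eqref{E:conv2}, we may assume that $\max\{|a|,|b|\}=1$. Let $\kappa:=\min\{|a|,|b|\}$, so that $v(y)=\kappa^{3/2}$. If we expand $|a+b\zeta|^{r-2}(a+b\zeta)$ to first order in the smaller of $a,b$, then only the powers $\zeta^{-1},1,\zeta,\zeta^2$ appear. Since $l\ge3$, it follows that $|\chi(y)|\le C\kappa^2$. By convexity, if $\kappa$ is small enough and $|z|>\kappa^2$, then
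\[
H(z,y)-H(0,y)\ge\epsilon|z|^r-C\kappa^2|z|\ge(\epsilon-C\kappa^{4-2r})|z|^r\ge\frac\epsilon2|z|^r.
\]
Thus $|Z(y)|\le\kappa^2$, and $|z-Z(y)|^r\le C\kappa^{2r}+C\cD(z,y)$ for all $z$. This gives \eqref{E:conv2} for $\kappa$ below a threshold depending on $\eta$. Above the threshold, \eqref{E:conv2} follows from \eqref{E:conv1}.
\end{proof}

Fix $\psi\in C^\infty(\TT)$ such that $0\le\psi\le1$, $\supp\psi\cap\sigma(T)=\emptyset$, and $\psi=1$ on an open arc $J$. Choose an integer $N$ so that
\begin{equation}\label{E:N}
\frac{2\pi}N<|J|\quad\text{and}\quad\sum_{|n|>N}|\widehat{\psi^2}(n)|\le\frac14\|\psi\|_2^2,
\end{equation}
and set $m:=N!$.

Let $\xi_n,\xi_n'$ $(n\in\ZZ)$ be independent standard complex Gaussian variables, realized as coordinates on a product probability space $\Omega'$ with expectation $\EE$. Let $S$ be composition with the shift, so that $S\xi_n=\xi_{n-1}$ and $S\xi'_n=\xi'_{n-1}$. On $L^r(\Omega\times\Omega')$, the operator $T$ acts contractively in the first variable and $S$ acts isometrically in the second. We write $\psi(S):=\sum\widehat\psi(n)S^n$.

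\begin{lemma}\label{L:energy}
Let $Z$ be as in Lemma~\ref{L:bary}, let $\|x_1\|,\|x_2\|\le1$, and let $Y:=\sum_{n=1}^L(\xi_nT^nx_1,\ \xi_n'T^nx_2)$. Then
\begin{align}
\|\psi(S)Z(Y)\|^r&\le CL^{1-r/2},\label{E:energy1}\\
\|\psi(S)Z(Y)\|^r&\le C_\eta+\eta\int_\Omega v(G_Lx_1,G_Lx_2)^r\,d\mu\quad(\eta>0).\label{E:energy2}
\end{align}
\end{lemma}

\begin{proof}
Let $W:=TS^{-1}$. The function $\psi(z)(I-z^{-1}T)^{-1}$, extended by zero, is smooth on $\TT$, so it equals $\sum R_nz^n$ with $\sum\|R_n\|<\infty$. Comparing coefficients gives $\psi(S)=(\sum R_nS^n)(I-W)$. Since $W$ is a contraction, every $f\in L^r(\Omega\times\Omega')$ therefore satisfies
\begin{equation}\label{E:gap}
\|\psi(S)Z(Y)\|\le C\|(I-W)Z(Y)\|\le C\bigl(\|Wf-Z(Y)\|+\|f-Z(Y)\|\bigr).
\end{equation}

Define $Y_-$ and $Y_0$ like $Y$, but summing over $0\le n\le L-1$ and $1\le n\le L-1$ respectively. Take $f:=Z(Y_0)$. In what follows, integrals are over $\Omega\times\Omega'$. As $WY_-=Y$, formula \eqref{E:H} shows that
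\[
\int H(Wf,Y)\le\int H(f,Y_-).
\]
At each point of $\Omega$, the random vectors $Y_--Y_0$ and $Y-Y_0$ are symmetric and independent of $(f,Y_0)$. Their norms in $L^r(\Omega\times\Omega')$ are at most $C$. From \eqref{E:H} and the inequality $|u+w|^r+|u-w|^r\le2|u|^r+2|w|^r$, we get
\[
\max\Bigl\{\int H(f,Y_-),\ \int H(f,Y)\Bigr\}\le\int H(f,Y_0)+C.
\]
Finally, the function $y\mapsto\min_zH(z,y)$ is convex, so by Jensen's inequality
\[
\int H(f,Y_0)=\int H(Z(Y_0),Y_0)\le\int H(Z(Y),Y).
\]
Together, these three inequalities give
\begin{equation}\label{E:excess}
\int\cD(Wf,Y)+\int\cD(f,Y)\le C.
\end{equation}

Now $\int|Y|^r\le CL$. Hence \eqref{E:energy1} follows from \eqref{E:gap}, \eqref{E:excess} and \eqref{E:conv1} with $t=L^{-1/2}$. Next, $v(a,b)\le|b|^{3/2}|a|^{-1/2}$ for all $a,b\ne0$, and likewise with $a,b$ exchanged. As $\EE|\xi_0|^{-r/2}<\infty$, we have $\EE\, v(Y)^r\le Cv(G_Lx_1,G_Lx_2)^r$ on $\Omega$. So \eqref{E:energy2} follows in the same way from \eqref{E:conv2}.
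\end{proof}

The third lemma gives lower bounds, to be applied at each point of $\Omega$.

\begin{lemma}\label{L:gauss}
For trigonometric polynomials $P_1,P_2$, put
\[
h:=Z(P_1(S)\xi_0,\,P_2(S)\xi_0').
\]
\begin{enumerate}[\normalfont(i)]
\item Let $l=3$. There is $c>0$ such that, if $P_1=P_2=P$ and $\|P\|_2=1$, then
\[
\EE|\psi(S)h|^r\ge cs^4,\quad\text{where}\quad s:=1-\Bigl|\int_\TT z^m|P|^2\,d\nu\Bigr|.
\]
\item Let $\lambda_1,\lambda_2\in\TT$ satisfy $\lambda_1^{1-l}\lambda_2^l\in J$. There are $\delta,c\in(0,1)$ such that
\[
\EE|\psi(S)h|^r\ge c(\|P_1\|_2+\|P_2\|_2)^r
\]
whenever $1\le\|P_1\|_2/\|P_2\|_2\le2$ and $\|(z-\lambda_i)P_i\|_2\le3\delta\|P_i\|_2$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $Z$ in complex Hermite polynomials with respect to the standard Gaussian measure on $\CC^2$. Since $Z(\alpha y)=\alpha Z(y)$ for $\alpha\in\TT$, only the bidegrees $(k+1,k)$ occur. Let $c_k$ be the squared norm of the component of that bidegree. We claim that $c_k\ge ck^{-4}$ for all large $k$.

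On the unit sphere, $Z$ is non-zero, and it is orthogonal to the linear forms by Lemma~\ref{L:bary}(i). So, for some $j\ge1$, it has non-zero inner product there with a homogeneous harmonic polynomial $Q$ of bidegree $(j+1,j)$. With $L_n^{(\alpha)}$ denoting the Laguerre polynomials, $Q(y)L_n^{(2j+2)}(|y|^2)$ is a Hermite polynomial of bidegree $(j+n+1,j+n)$. Its squared norm is a constant times $\Gamma(n+2j+3)/n!\asymp n^{2j+2}$. By homogeneity, its inner product with $Z$ is a non-zero constant times
\[
\int_0^\infty t^{j+2}L_n^{(2j+2)}(t)e^{-t}\,dt=\Gamma(j+3)\binom{n+j-1}{n}\asymp n^{j-1}.
\]
Thus $c_{j+n}\ge cn^{-4}$, as claimed.

Let $\rho_n:=\int z^n|P|^2\,d\nu$. The vector $(P(S)\xi_0,P(S)\xi_0')$ is standard Gaussian, and its correlation with its image under $S^n$ is $\rho_n$ times the identity. Mehler's formula gives $\EE(\overline hS^nh)=\sum_kc_k\rho_n|\rho_n|^{2k}$, and so
\[
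\EE|\psi(S)h|^2=\sum_kc_kq_k,\qquad q_k:=\sum_n\widehat{\psi^2}(n)\rho_n|\rho_n|^{2k}.
\]
Each $q_k$ is non-negative, being the integral of $\psi^2$ against a convolution of probability measures. Now
\begin{equation}\label{E:spread}
2(1-|\rho_n|)=\min_{\zeta\in\TT}\|(z^n-\zeta)P\|_2^2.
\end{equation}
If $1\le n\le N$, then $n$ divides $m$ and $|z^m-\zeta^{m/n}|\le m|z^n-\zeta|$, whence $|\rho_{\pm n}|\le1-s/m^2$. By \eqref{E:N}, it follows that $q_k\ge\|\psi\|_2^2/2$ for $k\ge C/s$. Therefore
\[
\EE|\psi(S)h|^2\ge c\sum_{k\ge C/s}k^{-4}\ge cs^3.
\]
All moments of $h$, and hence of $\psi(S)h$, are bounded independently of $P$. We conclude by H\"older's inequality $\EE|g|^2\le(\EE|g|^r)^{3/4}(\EE|g|^{8-3r})^{1/4}$.

(ii) We may assume that $\|P_1\|_2+\|P_2\|_2=1$. The law of $h$ depends only on these two norms. Since $Z$ is continuous and $Z(1,1)\ne0$, compactness gives $\|h\|_r\ge c$. Write $h=Z(a,b)$ and $\lambda:=\lambda_1^{1-l}\lambda_2^l$. Then
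\[
Sh-\lambda h=Z(Sa,Sb)-Z(\lambda_1a,\lambda_2b).
\]
Continuity and homogeneity imply that $|Z(y')-Z(y)|\le\eta|y|+C_\eta|y'-y|$ for each $\eta>0$, so $\|Sh-\lambda h\|_2\le\eta+3C_\eta\delta$. As $|\psi(z)-1|\le C|z-\lambda|$ on $\TT$, we obtain $\|\psi(S)h-h\|_r\le C(\eta+3C_\eta\delta)$. It remains to choose first $\eta$ and then $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:square}]
For $x\in L^r$ and $\omega\in\Omega$, let
\[
P_{x,\omega}(z):=\sum_{n=1}^L(T^nx)(\omega)z^{-n}.
\]
Then $\|P_{x,\omega}\|_2=G_Lx(\omega)$, and the vector $Y$ of Lemma~\ref{L:energy} is equal at $\omega$ to $(P_{x_1,\omega}(S)\xi_0,\,P_{x_2,\omega}(S)\xi_0')$.

(i) Let $\|x\|=1$ and $G:=G_Lx$. Where $G(\omega)>0$, let $s(\omega)$ be the number attached to $P_{x,\omega}/G(\omega)$ in Lemma~\ref{L:gauss}(i). That lemma and \eqref{E:energy1}, with $x_1=x_2=x$, give
\begin{equation}\label{E:Gs}
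\int G^rs^4\,d\mu\le CL^{1-r/2}.
\end{equation}
Fix $\omega$, and put $u_n:=(T^nx)(\omega)$ for $1\le n\le L$ and $u_n:=0$ otherwise. By \eqref{E:spread}, there is $\zeta\in\TT$ with $\sum|u_{n+m}-\zeta u_n|^2=2sG^2$. By the Cauchy--Schwarz inequality,
\[
\max_n|u_n|^2\le\sum_n\bigl||u_{n+m}|^2-|u_n|^2\bigr|\le 3s^{1/2}G^2.
\]
Since $G^2\le\max|u_n|^{2-r}\sum|u_n|^r$, it follows that $G^r\le Cs^{(2-r)/4}\sum|u_n|^r$. We use this bound where $s\le L^{-r/9}$, and \eqref{E:Gs} elsewhere. The result is
\[
\int G^r\,d\mu\le CL^{1-r(2-r)/36}+CL^{1-r/18},
\]
which proves (i).

(ii) If $\lambda_1^m\ne\lambda_2^m$, then $\lambda_2/\lambda_1$ is not a root of unity of order at most $N$. By \eqref{E:N}, there is $l\ge3$ with $\lambda_1^{1-l}\lambda_2^l\in J$. Take $\delta$ from Lemma~\ref{L:gauss}(ii), and let $I_i:=\{z\in\TT:|z-\lambda_i|<\delta\}$. Let $X_i,x_i$ be as in the statement, and write $A_i:=G_Lx_i$.

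For $z\in\TT\setminus I_i$, we have
\[
\sum_{n=1}^Lz^{-n}T^nx_i=(z-T|X_i)^{-1}(Tx_i-z^{-L}T^{L+1}x_i).
\]
This resolvent extends from $\TT\setminus I_i$ to a smooth function $\sum R_nz^n$ on $\TT$. The function $e_i:=\sum_n(|R_nTx_i|+|R_nT^{L+1}x_i|)$ then satisfies $\|e_i\|\le C$, and $|P_{x_i,\omega}|\le e_i(\omega)$ on $\TT\setminus I_i$ for almost every $\omega$. Let $F:=\{e_1>\delta A_1\}\cup\{e_2>\delta A_2\}$. Then $\int_F\min\{A_1,A_2\}^r\,d\mu\le C$, and, almost everywhere outside $F$,
\[
\|(z-\lambda_i)P_{x_i,\omega}\|_2\le\delta A_i+2e_i\le3\delta\|P_{x_i,\omega}\|_2\quad(i=1,2).
\]

For $j\in\ZZ$, set
\[
\Omega_j:=\{2^jA_2\le A_1<2^{j+1}A_2\},\qquad M_j:=\int_{\Omega_j}\min\{A_1,A_2\}^r\,d\mu.
\]
Apply \eqref{E:energy2} to the pair $(2^{-j}x_1,x_2)$ if $j\ge0$, and to $(x_1,2^jx_2)$ if $j<0$. The square functions $A_1',A_2'$ of this pair satisfy $1\le A_1'/A_2'\le2$ and $A_1'+A_2'\ge\min\{A_1,A_2\}$ on $\Omega_j$, while
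\[
v(A_1',A_2')\le C2^{-|k-j|/2}\min\{A_1,A_2\}\quad\text{on }\Omega_k.
\]
Using Lemma~\ref{L:gauss}(ii) on $\Omega_j\setminus F$, we obtain
\[
M_j\le C_\eta+C\eta\sum_k2^{-r|k-j|/2}M_k.
\]
Since $\sup_kM_k\le L<\infty$, a small enough choice of $\eta$ yields $\sup_kM_k\le C$. Outside the sets $\Omega_j$ with $|j|\le1+\log_2L$, we have $\min\{A_1,A_2\}^r\le(A_1^r+A_2^r)/L$, and this has integral at most $2$. Summing gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

If $2<p\le\infty$, then the dual of an $L^p$-space is isometric to an $L^r$-space with $1/p+1/r=1$ (for $p=\infty$, by Kakutani's theorem). The hypotheses and conclusions of Theorems~\ref{T:main} and~\ref{T:thin} are unchanged on passing to the adjoint. So, apart from the case $p=2$ of Theorem~\ref{T:thin}, it suffices to prove them for $p=r\in[1,2)$. Both proofs end with the following observation.

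\begin{lemma}\label{L:end}
Let $T$ be a contraction on $L^r(\Omega,\mu)$ and let $m\ge1$. Suppose that, for each $x$ and almost every $\omega$, the sequence $((T^nx)(\omega))_{n\ge0}$ is a finite sum $\sum_jq_j(n)\lambda_j^n$, where the $q_j$ are polynomials and the $\lambda_j\in\TT$ all have the same $m$-th power. Then $T$ is an isometry.
\end{lemma}

\begin{proof}
We have $|(T^{mn}x)(\omega)|=|q_\omega(n)|$ for a polynomial $q_\omega$. By Fatou's lemma, $\liminf_n|q_\omega(n)|<\infty$ almost everywhere, so $q_\omega$ is constant. Hence $|T^mx|=|x|$, and $\|x\|=\|T^mx\|\le\|Tx\|\le\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $p=r\in[1,2)$. As $\frac1{36}(\frac1r-\frac12)\le r(2-r)/72$, we may fix $\beta$ with $\gamma<\beta<r(2-r)/72$.

We first show that the backward orbit of a vector $x$ is large on the support of $x$. Put
\[
g_k:=G_k(T^{-k}x)=\Bigl(\sum_{n=0}^{k-1}|T^{-n}x|^2\Bigr)^{1/2},\qquad g_0:=0.
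\]
Averaging over Gaussian combinations shows that $T$ acts contractively on $L^r(\Omega;\ell^2)$. Applying this to $(T^{-1}x,\dots,T^{-(k-1)}x)$, and using the concavity of $t^{r/2}$, we get
\[
\int g_{k-1}^r\,d\mu\le\int(g_k^2-|x|^2)^{r/2}\,d\mu\le\int g_k^r\,d\mu-\frac r2\int_{x\ne0}|x|^2g_k^{r-2}\,d\mu.
\]
Sum over $1\le k\le L$. Since $g_k\le g_L$, Theorem~\ref{T:square}(i) gives
\[
\frac{rL}2\int_{x\ne0}|x|^2g_L^{r-2}\,d\mu\le\int g_L^r\,d\mu\le CL^{1-r(2-r)/36+\gamma r}\|x\|^r.
\]
Consequently
\begin{equation}\label{E:recur}
\int_{\{G_L(T^{-L}x)\le L^\beta\}}|x|^2\,d\mu\le CL^{2\beta-r(2-r)/36}\|x\|^r\to0\quad(L\to\infty).
\end{equation}

Now let $m,I_i,X_i$ be as in Theorem~\ref{T:square}(ii), and let $x_i\in X_i$. Then $T^{-L}x_i\in X_i$, so by Chebyshev's inequality
\[
\mu\bigl\{G_L(T^{-L}x_i)>L^\beta\text{ for }i=1,2\bigr\}=O(L^{(\gamma-\beta)r}\log L)\to0.
\]
Together with \eqref{E:recur}, this shows that $\mu\{|x_1|>\epsilon,\,|x_2|>\epsilon\}=0$ for each $\epsilon>0$. In other words,
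\begin{equation}\label{E:disjoint}
x_1x_2=0\quad\text{almost everywhere}\quad(x_1\in X_1,\ x_2\in X_2).
\end{equation}

Because the powers of $T$ grow polynomially, $\phi(T):=\sum\widehat\phi(n)T^n$ defines a functional calculus on $C^\infty(\TT)$. If $\supp\phi_i\subset I_i$, then the closed range of $\phi_i(T)$ is an admissible choice of $X_i$. Indeed, for $\lambda\notin\supp\phi_i$, there is a smooth function equal to $(\lambda-z)^{-1}$ on $\supp\phi_i$, and it provides an inverse of $\lambda-T|X_i$.

Fix $x\in L^r$. For almost every $\omega$, the sequence $((T^nx)(\omega))_{n\in\ZZ}$ grows polynomially, so there is a distribution $u_\omega$ on $\TT$ with $\langle u_\omega,z^n\rangle=(T^nx)(\omega)$. We have $(T^n\phi_i(T)x)(\omega)=\langle\phi_iu_\omega,z^n\rangle$ almost everywhere. Applying \eqref{E:disjoint} to the vectors $T^{n_i}\phi_i(T)x$ for all $n_1,n_2\in\ZZ$, we see that, for almost every $\omega$, either $\phi_1u_\omega=0$ or $\phi_2u_\omega=0$.

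The set $\{(\lambda_1,\lambda_2)\in\TT^2:\lambda_1^m\ne\lambda_2^m\}$ is covered by countably many of the open sets $\{\phi_1\ne0\}\times\{\phi_2\ne0\}$. Hence, for almost every $\omega$, all the points of $\supp u_\omega$ have the same $m$-th power. Then $u_\omega$ is a finite combination of derivatives of point masses, and Lemma~\ref{L:end} shows that $T$ is an isometry.
\end{proof}

\section{Proof of Theorem~\ref{T:thin}}\label{S:thin}

Here the lower bound \eqref{E:recur} is replaced by one coming from function theory. The first half of the next lemma is a Phragm\'en--Lindel\"of argument of a kind familiar in this subject (compare \cite{Es94,Ke98}).

\begin{lemma}\label{L:scalar}
Let $0<\alpha\le1$, and let $K\subset\TT$ be a compact set with $|K_t|=O(t^\alpha)$. Let $g\not\equiv0$ be holomorphic on $\CC\setminus K$. Suppose that $g(z)=\sum_{n\ge0}u_nz^{-n-1}$ for $|z|>1$, where $u_n=O(n^2)$, and that $\log^+|g(z)|=o((1-|z|)^{-\alpha})$ as $|z|\to1^-$. Then $|g(z)|\le C\dist(z,K)^{-12/\alpha}$ near $K$, and
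\[
\sum_{n=1}^L|u_n|^2\ge L^{\alpha/3}\quad\text{for all large }L.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(z):=\dist(z,K)$. We use the Hardy--Littlewood mean-value inequality (see \cite{FS72,Pa94}): if $h\ge0$ is subharmonic on a disk and $q>0$, then the value of $h^q$ at the centre is at most $C_q$ times its area mean. Applied on $D(z,\delta)$ with $h=\log^+|g|$ and $q=1/2$, it gives
\begin{equation}\label{E:domar}
\log^+|g(z)|=o(\delta^{-\alpha})\quad(\delta\to0).
\end{equation}

Let $\zeta\in\TT\setminus K$ with $\delta=\delta(\zeta)$ small, and consider the domain $D(\zeta,\delta/2)\cap\{|z|<1+\delta^2\}$. Where $|z|=1+\delta^2$, we have $|g|\le C\delta^{-6}$. The rest of the boundary has harmonic measure $O(\delta)$ at $\zeta$, and there $\log^+|g|\le C/\delta$. Hence $|g|\le C\delta^{-6}$ on $\TT\setminus K$. Let $h$ be the Poisson integral of $\log^+(C\delta^{-6})$. As $\delta^{-\alpha/2}\in L^1(\TT)$, Jensen's inequality gives $e^{h(z)}\le C(1-|z|)^{-12/\alpha}$.

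For small $t>0$, let $\zeta_1,\dots,\zeta_N$ be a maximal $t$-separated subset of $K$, so that $Nt=O(t^\alpha)$. Let $U$ be the union of the closed disks of radius $2t$ about these points. Then $t\le\delta\le2t$ on $\partial U$. For $M\ge0$, define
\[
\Theta(z):=\exp\Bigl(-M\sum_{j=1}^N\frac{t}{1+3t-\overline{\zeta_j}z}\Bigr)\quad(|z|<1+3t).
\]
We have $|\Theta|\le1$ throughout this disk, $|\Theta|\le e^{-M/5}$ on $U$, and $\Theta(0)\ge1-MNt$.

First take $M:=5\max_{\partial U}\log^+|g|$. By the maximum principle, $\log|g\Theta|\le h$ on $\DD\setminus U$. By \eqref{E:domar}, $MNt\to0$ as $t\to0$, so $\Theta\to1$ on $\DD$. Thus $|g|\le e^h$ on $\DD$, and $|g(z)|\le C\bigl||z|-1\bigr|^{-12/\alpha}$ on both sides of $\TT$. The mean-value inequality, applied to $|g|$ with $q=\alpha/24$, now gives the first assertion.

Next take $t:=L^{-1/2}$ and $M:=(60/\alpha)\log(1/t)$. Then $|g\Theta|\le C$ on $\partial U$, whose length tends to zero as $L\to\infty$. Fix $k$ with $u_k\ne0$. By Cauchy's theorem,
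\[
\sum_{n\ge0}u_{n+k}\widehat\Theta(n)=\frac1{2\pi i}\int_{\partial U}z^kg(z)\Theta(z)\,dz\to0.
\]
Since $|\widehat\Theta(n)|\le(1+3t)^{-n}$, the terms with $n>L-k$ contribute $o(1)$. Also $\|1-\Theta\|_2^2\le2(1-\Theta(0))\le CL^{-\alpha/2}\log L$. By the Cauchy--Schwarz inequality,
\[
|u_k|\le o(1)+C\Bigl(L^{-\alpha/2}\log L\sum_{n=0}^L|u_n|^2\Bigr)^{1/2},
\]
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thin}]
Put $\alpha:=1-d$. As $E$ is null, we can fix a countable dense subset of $\TT$ disjoint from $E$. Let $\cI$ be the family of open arcs with endpoints in this set. For $I\in\cI$, let $Q_I$ be the Riesz projection of $T$ associated with $\sigma(T)\cap I$.

Suppose first that $p=r\in[1,2)$, and fix $x\in L^r$. For almost every $\omega$, we have $|(T^nx)(\omega)|\le C_\omega(1+n^2)\|T^n\|$ for all $n\in\ZZ$. Define
\[
g_{x,\omega}(z):=
\begin{cases}
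\sum_{n\ge0}(T^nx)(\omega)z^{-n-1}, &|z|>1,\\
-\sum_{n\ge1}(T^{-n}x)(\omega)z^{n-1}, &|z|<1.
\end{cases}
\]
Since $\epsilon n^{\alpha/(1+\alpha)}-nt\le\epsilon^{1+\alpha}t^{-\alpha}$ for all $\epsilon,t>0$, this function satisfies the growth conditions of Lemma~\ref{L:scalar}. It also extends holomorphically to $\CC\setminus E$ for almost every $\omega$. Indeed, the Taylor series of $(z-T)^{-1}x$ converge absolutely almost everywhere, and countably many of them cover $\TT\setminus E$. Let $\Sigma_\omega\subset E$ be the set of singular points of $g_{x,\omega}$. The same reasoning, applied to $Q_Ix$ and $x-Q_Ix$, shows that the singular set of $g_{Q_Ix,\omega}$ is $\Sigma_\omega\cap I$.

By Baire's theorem, each open arc meeting $\Sigma_\omega$ contains an arc $I\in\cI$ such that $\Sigma_\omega\cap I$ is non-empty and lies in one of the sets $K$ of the statement. For this arc, Lemma~\ref{L:scalar} gives
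\begin{equation}\label{E:large}
G_L(Q_Ix)(\omega)\ge L^{\alpha/6}\quad\text{for all large }L.
\end{equation}
On the other hand, suppose that $I_1',I_2'\in\cI$ are contained respectively in arcs $I_1,I_2$ furnished by Theorem~\ref{T:square}(ii). That theorem and Fatou's lemma show that the set of $\omega$ for which both $I_1'$ and $I_2'$ satisfy \eqref{E:large} is null. There are only countably many such pairs. Hence, for almost every $\omega$, all the points of $\Sigma_\omega$ have the same $m$-th power. In particular, $\Sigma_\omega$ is finite. By the first assertion of Lemma~\ref{L:scalar}, its points are poles, so $g_{x,\omega}$ is rational. Lemma~\ref{L:end} now shows that $T$ is an isometry.

Finally, suppose that $p=2$, and let $D_T:=(I-T^*T)^{1/2}$. Repeat the argument leading to \eqref{E:large}, with evaluation at $\omega$ replaced by the functional $\langle D_T\,\cdot\,,y\rangle$. Since $\sum_{n\ge0}\|D_TT^nQ_Ix\|^2\le\|Q_Ix\|^2$, the analogue of \eqref{E:large} never holds. So $\langle D_T(z-T)^{-1}x,y\rangle$ has no singular points, and vanishes by Liouville's theorem. As $x,y$ are arbitrary, $D_T=0$.
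\end{proof}

\section{Proof of Theorem~\ref{T:example}}\label{S:example}

By duality, it is enough to treat $p=r\in[1,2)$. We write $\theta:=2-r$. The idea is to take a bounded function of the generator of a weighted translation group, and to express it in a basis in which it is almost diagonal.

For a matrix $M$ and a vector $x\in\ell^r$ with no zero coordinate, set
\[
[M,x]:=\Re\sum_{\lambda,\lambda'}M_{\lambda\lambda'}x_{\lambda'}\overline{x_\lambda}|x_\lambda|^{r-2}.
\]
We say that $M$ is \emph{dominated} by $(h_\lambda)$ if $\sum_{\lambda'}(|M_{\lambda\lambda'}|+|M_{\lambda'\lambda}|)\le h_\lambda$ for all $\lambda$.

\begin{lemma}\label{L:schur}
If $M$ is dominated by a bounded sequence $(h_\lambda)$, then $|[M,x]|\le\sum h_\lambda|x_\lambda|^r$. If in addition $M$ is skew-Hermitian, then $|[M,x]|\le\theta\sum h_\lambda|x_\lambda|^r$.
\end{lemma}

\begin{proof}
The first bound holds because $|x_{\lambda'}||x_\lambda|^{r-1}\le|x_\lambda|^r+|x_{\lambda'}|^r$. In the skew-Hermitian case,
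\[
[M,x]=\frac12\sum_{\lambda,\lambda'}\Re(M_{\lambda\lambda'}x_{\lambda'}\overline{x_\lambda})\bigl(|x_\lambda|^{r-2}-|x_{\lambda'}|^{r-2}\bigr),
\]
and we use the inequality $0\le t^{r-1}-t\le2-r$ for $0<t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
Let $0<\delta<1/10$ and $R\ge1/\delta$ be parameters. Eventually $\delta$ will be an absolute constant, and $R$ will depend on $r$. In Steps~1 and~2, the constants $C$ are absolute.

\emph{Step 1: the basis.}
For $j\ge0$, let $a_j:=R\sinh(\delta j)$ and $d_j:=a_{j+1}-a_j$, so that $1\le d_j\le d_{j+1}\le e^\delta d_j$. The local trigonometric bases of Coifman and Meyer \cite{CM91,AWW92} provide smooth real functions $b_j$ on $[0,\infty)$ with the following properties. The support of $b_j$ lies in $[a_j-d_j/3,\,a_{j+1}+d_j/3]$, we have $|b_j^{(k)}|\le C_kd_j^{-k}$, and $b_0=1$ near $0$. Moreover, the functions
\[
\sqrt{2/d_j}\,b_j(t)\cos\xi(t-a_j)\quad\bigl(j\ge0,\ \xi d_j/\pi\in\{\tfrac12,\tfrac32,\dots\}\bigr)
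\]
form an orthonormal basis of $L^2(0,\infty)$, and so do the corresponding functions with sines. Combining even extensions of the former with odd extensions of the latter, we obtain an orthonormal basis of $L^2(\RR)$:
\[
e_\lambda(t):=\frac{b_j(|t|)}{\sqrt{2d_j}}\,e^{i\xi(t-a_j\sgn t)},\qquad\lambda=(j,\xi),\quad\xi\in\frac\pi{d_j}\Bigl(\ZZ+\frac12\Bigr).
\]
We identify operators on $L^2(\RR)$ with their matrices in this basis.

Let $V(t):=(R^2+t^2)^{-1/2}$. For complex $s$ with $|s|\le2\delta^{-2}$, let
\[
A_s:=-i\frac d{dt}-isV.
\]
Let $\Xi$ and $\Delta$ be the diagonal matrices with entries $\xi$ and $V(a_j)$, and write
\[
-i\frac d{dt}=\Xi+N_1,\qquad V=\Delta+\delta^2N_2.
\]
The matrix $N_1$ is Hermitian, and $\delta/d_j\le V(a_j)\le2\delta/d_j$. On the support of $b_j$, the $k$-th derivatives of $b_j'$ and of $\delta^{-2}(V-V(a_j))$ are bounded by $C_kd_j^{-k-1}$ for all $k\ge0$. The $(\lambda,\lambda')$ entries of $N_1,N_2$ vanish unless $|j-j'|\le1$, and integration by parts bounds them by $Cd_j^{-1}(1+d_j|\xi-\xi'|)^{-5}$.

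Thus $N_1$ and $N_2$ are dominated by $(C/d_j)$, even after their entries are multiplied by $(1+|\xi-\xi'|)^3$. In the same sense,
\[
P_s:=A_s-\Xi=N_1-is\Delta-is\delta^2N_2
\]
is dominated by $(C/(\delta d_j))$. We take $R$ so large that $C/(\delta d_0)\le1/2$.

\emph{Step 2: the contraction.}
Let $Q_y:=(\Xi-iy)^{-1}$ and $\varphi(\xi):=(1+\xi^2)^{-1}$. Define
\begin{equation}\label{E:B}
B_s:=\arctan\Xi+\frac12\sum_{k\ge1}(-1)^k\int_{|y|\ge1}Q_y(P_sQ_y)^k\,dy.
\end{equation}
This converges in operator norm on every $\ell^q$, uniformly in $s$. If $s$ is purely imaginary, then $A_s$ is self-adjoint, and the identity
\[
\arctan\xi=\frac12\int_1^\infty\Bigl(\frac1{\xi-iy}+\frac1{\xi+iy}\Bigr)\,dy
\]
together with the Neumann series shows that $B_s=\arctan A_s$.

The term $k=1$ in \eqref{E:B} is obtained from $P_s$ by multiplying its entries by the divided differences $(\arctan\xi-\arctan\xi')/(\xi-\xi')$. These are real and symmetric, equal to $\varphi(\xi)$ when $\xi=\xi'$, and at most $C\varphi(\xi)(1+|\xi-\xi'|)^2$.

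To estimate the row sums of the terms with $k\ge2$, we retain the first three factors $Q_y$ and bound the others by $1$. For the column sums we retain the last three. For $|y|\ge1$, we have
\[
\frac1{|\xi'-iy|}\le\frac{1+|\xi-\xi'|}{|\xi-iy|},
\qquad\text{and also}\qquad
\int_{|y|\ge1}\frac{dy}{|\xi-iy|^3}\le C\varphi(\xi).
\]
So the sum of these terms is dominated by $(C\varphi(\xi)/(\delta^2d_0d_j))$.

Now let $B:=B_s$ with $s=\theta\delta^{-2}$. In $[iB,x]$, the diagonal matrix $i\arctan\Xi$ contributes nothing, and the part arising from $N_1$ in the term $k=1$ is skew-Hermitian. By Lemma~\ref{L:schur},
\[
[iB,x]\ge\Bigl(\frac\theta\delta-C\theta-\frac C{\delta^2d_0}\Bigr)\sum_\lambda\frac{\varphi(\xi)}{d_j}|x_\lambda|^r.
\]
Fix an absolute $\delta<1/(2C)$, and then take $R$ so large that the bracket is positive. Then $\|(I+i\tau B)x\|\ge\|x\|$ for all $\tau>0$ and a dense set of $x\in\ell^r$, hence for all $x$. By the Lumer--Phillips theorem, $e^{-i\tau B}$ is a contraction on $\ell^r$ for $\tau>0$. It is not an isometry, because $\tau\mapsto\|e^{i\tau B}x\|$ is non-decreasing and, when $[iB,x]>0$, has positive right derivative at $0$.

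\emph{Step 3: the growth of the inverse.}
From now on, constants may depend on $\delta$ and $R$, but exponents are absolute. We have
\[
(e^{i\tau A_s}f)(t)=\frac{w(t+\tau)}{w(t)}f(t+\tau),\qquad w(t):=\exp(s\arsinh(t/R)),
\]
and $|w(t+\tau)/w(t)|\le(1+|\tau|)^{2|s|}$. We claim that, with $k:=\lceil4\delta^{-2}\rceil+2$,
\begin{equation}\label{E:group}
\|e^{i\tau A_s}\|\le C(1+|\tau|)^k\quad\text{on $\ell^1$ and on $\ell^2$}\quad(\tau\in\RR,\ |s|\le2\delta^{-2}).
\end{equation}
On $\ell^2$ this is clear. For $\ell^1$, write $e^{i\tau A_s}e_\lambda=d_j^{-1/2}e^{i\xi t}h(t)$. If $d_j\ge10|\tau|$, then $|h^{(q)}|\le Cd_j^{-q}$ for $q\le2$. The coefficient of $e_{\lambda'}$ then vanishes unless $|j-j'|\le2$, and is at most $C(1+d_j|\xi-\xi'|)^{-2}$, so the coefficients have bounded sum. If $d_j<10|\tau|$, then $h$ is supported in $|t|\le C|\tau|$, and $|h^{(q)}|\le C(1+|\tau|)^{2|s|}$ for $q\le2$. For each $j'$, the sum over $\xi'$ of the moduli of the coefficients is then at most $C(1+|\tau|)^{2|s|}d_{j'}^{3/2}$, and the relevant $d_{j'}$ have sum at most $C|\tau|$. This proves \eqref{E:group}.

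For $\tau\ge1$, write $e^{i\tau\arctan\xi}=\alpha+\beta\arctan\xi+g(\xi)$, where the bounded coefficients $\alpha,\beta$ are chosen so that $g(\pm\infty)=0$. The norm of $g$ in the Sobolev space $H^{k+1}(\RR)$ is $O(\tau^{k+1})$. So $g(\xi)=\int\widetilde g(u)e^{iu\xi}\,du$, where $\int|\widetilde g(u)|(1+|u|)^k\,du=O(\tau^{k+1})$. On $\ell^2$, we have
\[
e^{i\tau B_s}=\alpha I+\beta B_s+\int_\RR\widetilde g(u)e^{iuA_s}\,du.
\]
Indeed, this holds for imaginary $s$ by the spectral theorem, and both sides are holomorphic in $s$. By \eqref{E:group}, $\|e^{i\tau B_s}\|\le C\tau^{k+1}$ on $\ell^1$ and on $\ell^2$.

The function $s\mapsto\log\|e^{i\tau B_s}\|_{\ell^2}$ is subharmonic on the half-disk $|s|<2\delta^{-2}$, $\Re s>0$, and it vanishes on the diameter. At $s=\theta\delta^{-2}$, the semicircle has harmonic measure $\frac4\pi\arctan(\theta/2)\le\theta$. Hence $\|e^{i\tau B}\|_{\ell^2}=O(\tau^{(k+1)\theta})$. Since $2/r-1\le\theta$, the Riesz--Thorin theorem gives
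\[
\|e^{i\tau B}\|_{\ell^r}=O(\tau^{2(k+1)\theta})\quad(\tau\to\infty).
\]

Finally, let $T:=\zeta e^{-i\epsilon B}$, where $\zeta\in I$ and $\epsilon>0$. This is a non-isometric contraction on $\ell^r$. As $\theta\le4(1/r-1/2)$, it has the required growth with $C_0:=8(k+1)$. In particular $\sigma(T)\subset\TT$, and $\sigma(T)\subset I$ once $\epsilon$ is small enough.
\end{proof}

\end{document}
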